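\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{claims}{Claim}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Short Analysis of the Primal-Dual Method for Pliable Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The $\cF$-augmentation problem asks for a cheapest edge set that covers a given family of cuts. Bansal proved that the primal-dual algorithm of Williamson et al.\ is a $(3+\rho)$-approximation for every pliable family of crossing density $\rho$. The known proof uncrosses pairs of witness sets until they form a tree, cuts the tree into paths, and counts tokens on each path by cases.

We give a simpler, self-contained proof. We show directly that every non-empty minimal cover of a pliable family covers some minimal set of the family exactly once. Peeling off such sets gives a laminar family, and a one-step charge from child to parent gives the bound $3+\rho$.

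We also derive the known factors 7, 6 and 5, for $\gamma$-pliable families, $\gamma$-pliable families with sparse crossings, and small cuts, from a single induction.
\end{abstract}

\section{Introduction}

Many algorithms in network design build their solution in rounds. Each round identifies the cuts that are still too weak and buys an edge across every one of them. The following problem describes one round. Here $\delta(S)$ is the set of edges with exactly one end in $S$, and these edges are said to \emph{cover} $S$.

\begin{problem}[$\cF$-augmentation]~\\
\textit{Input:} A graph $G=(V,E)$, costs $c_e\ge 0$ for $e\in E$, and a family $\cF\subseteq 2^V$.\\
\textit{Output:} A cheapest $F\subseteq E$ such that each member of $\cF$ is covered by an edge of $F$.
\end{problem}

We consider feasible instances only, so $\emptyset,V\notin\cF$. The approximability of the problem depends on which \emph{corners} $A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$ of two members $A,B$ are again members. A family is \emph{uncrossable} if it always contains the first two corners or the last two. For such families, Williamson, Goemans, Mihail and Vazirani (WGMV)~\cite{WGMV} gave a primal-dual 2-approximation algorithm. Near-minimum cuts need not form an uncrossable family, which led Bansal, Cheriyan, Grout and Ibrahimpur (BCGI)~\cite{BCGI} to a weaker condition.

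\begin{definition}[Pliable Family]
A family $\cF$ is pliable if, for all $A,B\in\cF$, it contains at least two entries of the list $A\cap B,\ A\cup B,\ A\setminus B,\ B\setminus A$.
\end{definition}

The WGMV algorithm has no constant guarantee on pliable families~\cite{BCGI}. Bansal~\cite{Bansal} identified a parameter that controls its performance on all of them. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Our Contribution and Comparison with Previous Proofs}

\subsubsection{Crossing Density}~

Two sets $A,B$ divide $V$ into four \emph{regions} $A\cap B$, $A\setminus B$, $B\setminus A$ and $\overline{A\cup B}$. They \emph{cross} if no region is empty. A family is \emph{laminar} if any two of its members are nested or disjoint. The inclusion-wise minimal members of a family are its \emph{active sets}. For $D\subseteq E$, let $\cF_D$ consist of the members of $\cF$ that no edge of $D$ covers, and let $\cC_D$ be the family of active sets of $\cF_D$.

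\begin{definition}[Crossing Density \cite{Bansal}]
The crossing density of $\cF$ is the least $\rho\ge0$ with the following property. For every $D\subseteq E$ and every laminar $\cL\subseteq\cF_D$, at most $\rho|\cC_D|$ pairs $(S,C)\in\cL\times\cC_D$ cross.
\end{definition}

\begin{theorem}[Bansal \cite{Bansal}]\label{thm:main}
On a pliable family of crossing density $\rho$, the WGMV algorithm has approximation factor at most $3+\rho$.
\end{theorem}

The task is to bound the average degree of the active sets in a minimal cover. The known proof does this in two parts, and we replace both.

The first part finds a laminar family of \emph{witness sets}, one covered by each edge alone. Bansal takes this from BCGI, and the shortest proof we know is the recent one of Nutov and Koren~\cite{NK}. It inserts witnesses one at a time and repeatedly uncrosses the new witness with an old one. Pliability does not let one decide which of the two gets replaced. The old witness must therefore be chosen with care, minimal in one case and maximal in another, and one must check that each possible replacement keeps the old family laminar and makes progress.

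We never uncross two arbitrary witnesses. Instead we prove that some active set has degree one, much as one proves that a tree has two leaves (Lemma~\ref{lem:leaf}). Such a set never needs replacing, because its minimality tells us which corners lie in the family. We peel it off and continue, and laminarity is automatic (Lemma~\ref{lem:laminar}). Active sets of degree one were known to exist as a consequence of the laminar family; see~\cite{NK}. The new step is to obtain them first.

The second part of Bansal's proof puts tokens on the tree of witness sets and decomposes the tree into paths. It shows that crossings propagate along a path, and then compares tokens with crossings in three cases, according to where the nodes with two tokens lie. We keep the red sets of~\cite{BCGI,Bansal}, mark one child of every other set, and charge the child to its parent (Lemma~\ref{lem:count}). Following the marks would trace out paths like Bansal's, but our count never needs to form or examine them.

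\subsubsection{$\gamma$-Pliable Families and Small Cut Augmentation}~

Constant factors are known under further conditions. Each of the following is required to hold for all $D\subseteq E$.
\begin{description}
\item[Property $\gamma$ \cite{BCGI}.] If $S\subseteq P$ are in $\cF_D$ and $C\in\cC_D$ crosses both, then $P\setminus(C\cup S)$ is empty or in $\cF$.
\item[Property $\gamma^*$ \cite{SBC}.] If $S_1,\dots,S_q\in\cF_D$ are disjoint subsets of $P\in\cF_D$ and $C\in\cC_D$ crosses all $q+1$ sets, then $P\setminus(C\cup S_1\cup\dots\cup S_q)$ is empty or in $\cF$.
\item[Sparse crossing \cite{Bansal}.] No member of $\cF_D$ crosses two members of $\cC_D$.
\end{description}
A pliable family with property $\gamma$ is called \emph{$\gamma$-pliable}. The next three bounds were first proved by separate analyses. We obtain them from one induction, which is not needed for Theorem~\ref{thm:main}.

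\begin{theorem}\label{thm:gamma}
On a pliable family, the WGMV algorithm has approximation factor at most
\begin{enumerate}
\item[(i)] $7$ under property $\gamma$ \cite{NutovTight};
\item[(ii)] $6$ under property $\gamma$ and sparse crossing \cite{Bansal,NutovTight};
\item[(iii)] $5$ under property $\gamma^*$ and sparse crossing \cite{SBC}.
\end{enumerate}
\end{theorem}

In \emph{Small Cut Augmentation} we are also given a threshold $k$ and a second graph on $V$ with non-negative capacities. If $u(S)$ is the capacity of the cut of $S$ in that graph, the family to be covered is $\{S:\emptyset\ne S\subsetneq V,\ u(S)<k\}$.

\begin{corollary}[Simmons, Bansal and Cheriyan \cite{SBC}]\label{cor:small}
The WGMV algorithm is a 5-approximation for Small Cut Augmentation.
\end{corollary}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline \textbf{Step} & \textbf{previous} & \textbf{this paper}\\
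\hline\hline laminar witness family & repeated pairwise uncrossing \cite{BCGI,NK} & peeling leaves\\
\hline degree bound $3+\rho$ & path decomposition and cases \cite{Bansal} & one charge to the parent\\
\hline factors $7$, $6$, $5$ & separate analyses \cite{Bansal,NutovTight,SBC} & one induction\\
\hline
\end{tabular}
\caption{Comparison of the proofs. The approximation factors themselves are not new.}
\end{table}

\subsection{Related Work}

The WGMV algorithm grew out of the work of Agrawal, Klein and Ravi~\cite{AKR} and of Goemans and Williamson~\cite{GW}. For $\gamma$-pliable families, BCGI proved the factor 16. It was lowered to 10 by Nutov~\cite{NutovTen}, to 8 by Bansal~\cite{Bansal}, and to 7 by Nutov~\cite{NutovTight}. Bansal~\cite{Bansal} introduced sparse crossing and proved the factor 6, and Nutov~\cite{NutovTight} gave another proof. Bansal's paper also treats flexible graph connectivity, which we do not revisit.

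Simmons, Bansal and Cheriyan~\cite{SBC} deduced the factor 5 from the proof of Theorem~\ref{thm:main}, and Nutov~\cite{NutovExample} showed that it is tight for small cuts. Nutov and Koren~\cite{NK} reach a factor below $4.542$ by raising the dual variables at different rates. They note that their method also gives a direct proof of the factor 5. Our induction for Theorem~\ref{thm:gamma} is related to the bottom-up token arguments of~\cite{NutovTight,NK}. In particular, the reserve kept at a set in~\cite{NK} also depends on whether an active set crosses it.

\section{Preliminaries}

The WGMV algorithm uses the following relaxation and its dual:
\[
\min\Big\{\sum_{e\in E}c_ex_e:\ \sum_{e\in\delta(S)}x_e\ge1\ \ \forall S\in\cF,\ \ x\ge0\Big\},
\qquad
\max\Big\{\sum_{S\in\cF}y_S:\ \sum_{S:\,e\in\delta(S)}y_S\le c_e\ \ \forall e\in E,\ \ y\ge0\Big\}.
\]
It starts with $D=\emptyset$ and $y=0$. While $\cF_D\ne\emptyset$, it raises $y_C$ equally for all $C\in\cC_D$ until the dual constraint of an edge covering an active set is tight, and adds that edge to $D$. It then scans the chosen edges from last to first and deletes each one that is not needed for feasibility. The remaining set $F$ is the output. As usual, the running time is polynomial given an oracle for $\cC_D$.

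Write $\delta_I(S)=\delta(S)\cap I$. Let $I$ cover a family $\cG$. A \emph{witness} for $e\in I$ is a set $S\in\cG$ with $\delta_I(S)=\{e\}$. The cover $I$ is inclusion-wise \emph{minimal} exactly when each of its edges has a witness. In that case $I\setminus K$ is a minimal cover of $\cG_K$ for every $K\subseteq I$, since the remaining edges keep their witnesses.

The two lemmas of this section are standard, and we include their proofs for completeness.

\begin{lemma}[\cite{WGMV}]\label{lem:wgmv}
Suppose that for every $D\subseteq E$ and every minimal cover $I\subseteq E$ of $\cF_D$,
\begin{equation}\label{eq:degree}
\sum_{C\in\cC_D}|\delta_I(C)|\le\alpha|\cC_D|.
\end{equation}
Then $c(F)$ is at most $\alpha$ times the optimum of the relaxation.
\end{lemma}

\begin{proof}
Let $D$ be the set of edges chosen before some iteration, and let $I=F\setminus D$. Then $I$ covers $\cF_D$. Each $e\in I$ was scanned and kept while all of $D\cup F$ was present, so it has a witness in $\cF_D$. Thus \eqref{eq:degree} applies, and $\delta_I(C)=\delta_F(C)$ for $C\in\cC_D$. Multiply \eqref{eq:degree} by the amount by which the iteration raises each $y_C$, and sum over all iterations. Since the edges of $F$ are tight, this gives $c(F)=\sum_S y_S|\delta_F(S)|\le\alpha\sum_Sy_S$. Weak duality completes the proof.\qed
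\end{proof}

An edge that covers neither $A$ nor $B$ has both ends in one region. Therefore
\begin{equation}\label{eq:corner}
\text{an edge that covers a corner of $A,B$ covers $A$ or $B$.}
\end{equation}
In particular, $\cF_D$ is pliable whenever $\cF$ is. We say that $S$ \emph{splits} $C$ if both $C\cap S$ and $C\setminus S$ are non-empty.

\begin{lemma}[see \cite{BCGI,NutovTight}]\label{lem:split}
Let $\cG$ be pliable, with $\emptyset,V\notin\cG$. If $S\in\cG$ splits an active set $C$, then $S\cup C$ and $S\setminus C$ are in $\cG$, and $S$ crosses $C$. Distinct active sets are disjoint.
\end{lemma}

\begin{proof}
The corners $C\cap S$ and $C\setminus S$ are proper subsets of $C$, so the other two corners are in $\cG$. Hence $S\cup C\ne V$ and $S\setminus C\ne\emptyset$, and the sets cross. If another active set $C'$ met $C$, it would split $C$, and $C'\setminus C\in\cG$ would contradict the minimality of $C'$.\qed
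\end{proof}

\section{Crossing Density}\label{sec:main}

Throughout this section, $\cG$ is a pliable family and $I$ is a minimal cover of it. A \emph{leaf} of $(\cG,I)$ is an active set of $\cG$ that exactly one edge of $I$ covers. We abbreviate $\cG_{\{e\}}$ to $\cG_e$ and $I\setminus\{e\}$ to $I-e$.

\subsection{Leaves and Witness Sets}

\begin{lemma}\label{lem:leaf}
If $I\ne\emptyset$, then $(\cG,I)$ has a leaf.
\end{lemma}

\begin{proof}
Suppose first that $\cG$ is closed under complements. We show by induction on $|I|$ that there are \emph{two} leaves. If $|I|=1$, then every active set is a leaf, and a member of $\cG$ and its complement contain different active sets.

Let $|I|\ge2$ and $e\in I$. By induction, $(\cG_e,I-e)$ has two leaves. They are disjoint and $e$ covers neither, so one of them contains no end of $e$. As $e$ covers none of its subsets, this set is minimal in $\cG$ too. So for every $e\in I$, there is a leaf of $(\cG,I)$ that $e$ does not cover. Use this once to find a leaf, and again, with the edge covering that leaf, to find a second.

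In general, let $\cG^*$ consist of the members of $\cG$ and their complements. It is pliable, because complementing $A$ or $B$ only permutes the four regions (an observation of BCGI). Also, $I$ is a minimal cover of $\cG^*$. So $(\cG^*,I)$ has two disjoint leaves $X$ and $Y$. If neither were in $\cG$, then $\overline X,\overline Y\in\cG$ would have three corners outside $\cG$, namely $X$, $Y$ and $V$. Hence one of $X,Y$ is in $\cG$, and it is a leaf of $(\cG,I)$.\qed
\end{proof}

Peeling off leaves now gives the laminar witness family of BCGI.

\begin{lemma}\label{lem:laminar}
There is a laminar family $\cL\subseteq\cG$ consisting of one witness for each edge of $I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Take a leaf $C$, with $\delta_I(C)=\{e\}$, and let $\cG'$ consist of the members of $\cG_e$ that do not split $C$. If neither $A$ nor $B$ splits $C$, then none of their corners does. So $\cG'$ is pliable, and $I-e$ covers it.

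We check that each $f\in I-e$ has a witness in $\cG'$. Take a witness $W\in\cG$ for $f$. If $W$ does not split $C$, then $W\in\cG'$. Otherwise $W\cup C$ and $W\setminus C$ are both in $\cG$ by Lemma~\ref{lem:split}. These two sets differ in exactly one end of $e$, so one of them is not covered by $e$ and lies in $\cG'$. Some edge of $I$ covers it, and by \eqref{eq:corner} only $f$ can.

By induction, $\cG'$ contains a laminar family of witnesses for $I-e$. Its members are not covered by $e$, and each contains $C$ or is disjoint from $C$. Add $C$ as the witness for $e$.\qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix such a family $\cL$, and let $\cC$ be the family of active sets of $\cG$. For $S\in\cL$, let $e_S$ be the edge of $I$ that covers $S$. Any other $T\in\cL$ contains both ends of $e_S$ or neither. If it contains both, it meets $S$ and is not inside $S$. By laminarity,
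\begin{equation}\label{eq:ends}
T\in\cL\setminus\{S\}\text{ contains both ends of $e_S$ if $T\supsetneq S$, and neither end otherwise.}
\end{equation}
A \emph{child} of $P\in\cL$ is a maximal member of $\cL$ properly inside $P$. We say that $P$ \emph{owns} $C\in\cC$ if $P$ is the smallest member of $\cL$ containing $C$. A member of $\cL$ is \emph{red} if it owns an active set, and \emph{white} otherwise. Every member of $\cG$ contains an active set, so every white set has a child.

\begin{lemma}\label{lem:count}
If $N$ pairs in $\cL\times\cC$ cross, then $\sum_{C\in\cC}|\delta_I(C)|\le3|\cC|+N$.
\end{lemma}

\begin{proof}
We count the pairs $(S,C)\in\cL\times\cC$ such that $e_S$ covers $C$. Mark one child of every white set. There are as many marked sets as white ones. So there are as many unmarked sets as red ones, which is at most $|\cC|$. An edge covers at most two active sets, so at most $2|\cC|$ pairs have $S$ unmarked.

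Now let $S$ be the marked child of a white set $P$, and let $e_S$ cover $C$. By \eqref{eq:ends}, $P$ meets $C$. If $C\not\subseteq P$, then $P$ crosses $C$ by Lemma~\ref{lem:split}. Since $P$ determines $S$, there are at most $N$ such pairs. If $C\subseteq P$, then the owner of $C$ lies properly inside $P$ and contains an end of $e_S$. By \eqref{eq:ends}, this owner is $S$. So $C$ determines $S$, and there are at most $|\cC|$ such pairs.\qed
\end{proof}

For $\cG=\cF_D$, the definition of crossing density gives $N\le\rho|\cC_D|$. So \eqref{eq:degree} holds with $\alpha=3+\rho$, and Lemma~\ref{lem:wgmv} yields Theorem~\ref{thm:main}.\qed

\section{$\gamma$-Pliable Families}

In this section we use the same family $\cL$, with a bottom-up count in place of Lemma~\ref{lem:count}.

\subsection{Proof of Theorem \ref{thm:gamma}}

Let $\alpha$ be 7, 6 or 5, according to the part being proved. We verify \eqref{eq:degree} for a minimal cover $I$ of $\cF_D$. First move the edges that cover no active set from $I$ to $D$. This changes neither the active sets nor their degrees, and $I$ remains a minimal cover of $\cF_D$. Now no edge of $I$ has both ends in one active set.

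Take $\cL$ as in Section~\ref{sec:main}, with $\cG=\cF_D$. Write $e_S=a_Sb_S$ with $a_S\in S$. Let $[v]$ be 1 if the node $v$ lies in an active set, and 0 otherwise. The left side of \eqref{eq:degree} is then $\sum_{S\in\cL}([a_S]+[b_S])$. Let $o(P)$ be the number of active sets that $P$ owns, and define
\begin{equation}\label{eq:h}
h(P)=\alpha\,o(P)-[a_P]+\sum_{S\text{ child of }P}\big(h(S)-[b_S]\big).
\end{equation}
The sum of $h(S)-[b_S]$ over the maximal members of $\cL$ equals $\sum_{S\in\cL}(\alpha\,o(S)-[a_S]-[b_S])$. Since $\sum_So(S)\le|\cC_D|$, it suffices to show that $h\ge1$. As $\alpha\ge5$, the following claim does this.

Say that $P\in\cL$ has \emph{type 0} if no active set crosses it. It has \emph{type 1} if exactly one active set crosses it and that set does not contain $a_P$. Otherwise it has \emph{type 2}.

\begin{claims}
If $P$ has type $0$, $1$ or $2$, then $h(P)$ is at least $\alpha-1$, $\alpha-2$ or $\alpha-4$, respectively.
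\end{claims}

\begin{proof}
Assume the claim for the children of $P$. Then every term of the sum in \eqref{eq:h} is non-negative, so $h(P)\ge\alpha-1$ if $P$ is red. Let $P$ be white. By \eqref{eq:ends}, the node $a_P$ and the nodes $b_S$ of its children lie in $P$ and in no child. We use two facts.
\begin{enumerate}
\item[(a)] An active set that contains one of these nodes, or crosses a child, crosses $P$. Indeed, it meets $P$ and lies in no child, so it is not contained in the white set $P$.
\item[(b)] Suppose an active set $C$ crosses $P$ and all its children. Let $R$ be what remains of $P$ after removing $C$ and the children. Then $R\notin\cF$. Otherwise $R\in\cF_D$ by \eqref{eq:corner}, and $P$ would own an active set inside $R$.
\end{enumerate}

\textit{Case 1: Some child $S$ has type 0.} Then $h(P)\ge\alpha-1-[b_S]-[a_P]$. This suffices, because by (a) the number $[b_S]+[a_P]$ is at most the type of $P$.

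In the remaining cases, every child is crossed by an active set.

\textit{Case 2: $P$ has one child $S$.} Let $C$ be any active set crossing $S$. By (a), (b) and property $\gamma$, we have $P\setminus S\subseteq C$, so $a_P,b_S\in C$. Hence $C$ is unique and $a_S\notin C$. Thus $S$ has type 1, $P$ has type 2, and $h(P)\ge(\alpha-2)-2$.

\textit{Case 3: $P$ has at least two children.} If two active sets cross $P$, then $P$ has type 2 and sparse crossing fails. So $\alpha=7$ and $h(P)\ge2(\alpha-5)-1=\alpha-4$.

Otherwise, by (a), one active set $C$ crosses $P$ and all its children, and no other active set crosses any of them. Every child satisfies $h(S)-[b_S]\ge\alpha-4$, because $[b_S]=1$ forces $b_S\in C$, and then $S$ has type 1. If $a_P\in C$, then $P$ has type 2 and $h(P)\ge2(\alpha-4)-1\ge\alpha-4$. If $a_P\notin C$, then $P$ has type 1 and $[a_P]=0$. Here the set $R$ in (b) contains $a_P$, so property $\gamma^*$ fails and $\alpha\ge6$. Thus $h(P)\ge2(\alpha-4)\ge\alpha-2$.\qed
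\end{proof}

This proves \eqref{eq:degree}, and Lemma~\ref{lem:wgmv} yields Theorem~\ref{thm:gamma}.\qed

\section{Small Cut Augmentation}

For small cuts, the family $\cC_D$ can be computed in polynomial time for every $D$~\cite{BCGI}. So Corollary~\ref{cor:small} follows from Theorem~\ref{thm:gamma}(iii) and the next lemma. Its three assertions are due to \cite{BCGI}, \cite{Bansal} and \cite{SBC}, respectively, and we follow the argument of~\cite{SBC}.

\begin{lemma}
The family $\cF$ of small cuts is pliable and satisfies sparse crossing and property $\gamma^*$.
\end{lemma}

\begin{proof}
The cut function satisfies
\[
u(A)+u(B)\ge u(A\cap B)+u(A\cup B),\qquad u(A)+u(B)\ge u(A\setminus B)+u(B\setminus A).
\]
If $A,B\in\cF$ cross, each inequality puts one corner in $\cF$. If they do not cross, two of the corners are $A,B$ or $\overline A,\overline B$. So $\cF$ is pliable. The second inequality and \eqref{eq:corner} also give
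\begin{equation}\label{eq:diff}
\text{if $A,B\in\cF_D$ and neither contains the other, then $A\setminus B\in\cF_D$ or $B\setminus A\in\cF_D$.}
\end{equation}

Suppose that $S\in\cF_D$ crosses two active sets $C,C'$. Then $S\cup C$ and $S\cup C'$ are in $\cF_D$ by Lemma~\ref{lem:split}. Their differences $C\setminus S$ and $C'\setminus S$ are non-empty proper subsets of active sets, contradicting \eqref{eq:diff}.

Finally, take $P,C,S_1,\dots,S_q$ as in property $\gamma^*$. Put $R_0=P\setminus C$ and $R_j=R_{j-1}\setminus S_j$, and assume $R_q\ne\emptyset$. Lemma~\ref{lem:split} gives $R_0\in\cF_D$. The set $S_j\setminus R_{j-1}=S_j\cap C$ is a non-empty proper subset of $C$. So by \eqref{eq:diff}, $R_{j-1}\in\cF_D$ implies $R_j\in\cF_D$. Hence $R_q\in\cF_D$.\qed
\end{proof}

\end{document}
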